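\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{meckesConjecture}{Conjecture (Meckes)}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\title[Ellipsoids and Small-Scale Magnitude]
  {Ellipsoids and the Small-Scale Magnitude of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order behavior of the magnitude of a shrinking
convex set.  Meckes conjectured that \((|tK|-1)/t\) tends to half the
first intrinsic volume of \(K\) for every compact convex subset \(K\)
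of Euclidean space.  We prove that this happens if and only if \(K\)
is an ellipsoid.  The conjecture therefore fails in every dimension at
least two, already for triangles and squares.  The true limit is
smaller than the conjectured one by a defect, which we express exactly
in terms of the support function.  The defect controls the squared
\(L_2\)-distance to the ellipsoids, and its second variation at the
ball shows that the exponent two is optimal.  Finally, we give a closed
formula for the defect in polyhedral hypermetric norms, and show that
\(\ell_1^n\) is the only \(n\)-dimensional hypermetric normed space in
which the analogue of the conjecture holds for all convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude, introduced by Leinster \cite{Leinster}, measures the
effective number of points of a metric space.  For a compact convex set
\(K\subset\R^n\), the magnitude function \(t\mapsto|tK|\) is closely
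tied to the intrinsic volumes \(V_i(K)\).  Leinster and Willerton
\cite{LeinsterWillerton} proposed the exact formula
\[
 |tK|=\sum_{i=0}^n\frac{V_i(K)}{i!\,\omega_i}\,t^i
     =1+\frac{V_1(K)}2\,t+\cdots,
\]
where \(\omega_i\) is the volume of the unit ball in \(\R^i\).
Barcel\'o and Carbery disproved it for the five-dimensional ball
\cite{BarceloCarbery}.  Part of it survives at large scales, where the
magnitude function detects volume \cite{BarceloCarbery} and, for smooth
odd-dimensional domains, surface area and total mean curvature
\cite{GimperleinGoffeng}.

Meckes conjectured that the linear term survives at small scales
\cite{MeckesIntrinsic}.  He proved an upper bound for \(|tK|\) that
begins with \(1+V_1(K)t/2\).  Using Willerton's formulas
\cite{Willerton}, he showed that this bound is sharp to first order for
every odd-dimensional ball, including those for which the
Leinster--Willerton formula fails.  The corresponding statement for
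convex bodies in \(\ell_1^n\) follows from a theorem of Leinster and
Meckes \cite[Theorem~4.6]{LeinsterMeckes}.

This paper settles Meckes's conjecture and identifies every set for
which it holds.  Our first two theorems concern the linear term itself.
Theorem~\ref{thm:formula} expresses it as \(V_1(K)/2\) minus the value
of a least-squares problem that depends only on the support function of
\(K\).  Theorem~\ref{thm:ellipsoids} shows that this defect vanishes
exactly for ellipsoids.  As a consequence, the linear term is not a
valuation, so no other combination of intrinsic volumes can replace
\(V_1/2\).

The next three theorems concern the size of the defect.  We give an
explicit lower bound and evaluate it for the equilateral triangle and
the square.  We then prove that a convex body with small defect is
close to an ellipsoid.  At the ball we compute the second variation of
the defect: it acts on spherical harmonics of degree \(\ell\geq1\) with
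the coefficient \((\ell-1)(\ell-2)/2\), in every dimension.

The last two theorems concern hypermetric normed spaces, to which
Meckes extended his bound in \cite{MeckesHolmesThompson}.  For
polyhedral norms the defect is the value of a finite-dimensional
Rayleigh quotient.  For general norms it vanishes on ellipsoids, and it
vanishes on all convex bodies only in \(\ell_1^n\).

We rely on earlier work from two directions.  The first is the theory
of the maximal energy, which goes back to Alexander and Stolarsky
\cite{AlexanderStolarsky,Alexander} and was linked to spheres in
Hilbert space by Nickolas and Wolf \cite{NickolasWolf}.  Pendyala
\cite[Theorem~3.1]{Pendyala} proved the conjecture of Roff and
Willerton \cite{RoffWillerton} that the maximal energy is the
derivative of magnitude at zero.  The maximal energy of balls was
computed by Hinrichs, Nickolas, and Wolf \cite{HinrichsNickolasWolf},
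and that of ellipsoids by Carando, Galicer, and Pinasco
\cite{CarandoGalicerPinasco}.  Together, these results already give the
``if'' part of Theorem~\ref{thm:ellipsoids}; the converse is the new
part.  The second direction is Helgason's description of the range of
the Radon transform \cite{Helgason}.  Its moment conditions were used
to characterize ellipsoids by Boman \cite{Boman}, who studied Radon
transforms supported on the tangent hyperplanes of a convex body.

\section{Preliminaries}

Let \(B\) and \(S\) be the Euclidean unit ball and sphere of \(\R^n\).
A norm on \(\R^n\) is \emph{hypermetric} if
\begin{equation}\label{eq:norm}
 \|x\|=\int_S|\ip x\theta|\,d\sigma(\theta)
\end{equation}
for a finite, even, positive Borel measure \(\sigma\).  This
\emph{generating measure} is unique \cite[Section~3.5]{Schneider}.  For
the Euclidean norm it is surface measure divided by \(2\omega_{n-1}\).
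All norms on \(\R^n\) below are hypermetric, and \(K\) is a nonempty
compact convex set.  It is a \emph{convex body} if its interior is
nonempty.  An \emph{ellipsoid} is an affine image of \(B\), possibly of
lower dimension.

Let \(\M_1(K)\) be the set of finite signed Borel measures on \(K\) of
total mass one.  The \emph{magnitude} of \(tK\) is
\cite{MeckesPositive}
\begin{equation}\label{eq:magnitude}
 |tK|=\sup_{\nu\in\M_1(K)}
 \left(\iint e^{-t\|x-y\|}\,d\nu(x)\,d\nu(y)\right)^{-1},
\end{equation}
and the \emph{maximal energy} of \(K\) is
\[
 M(K)=\sup_{\nu\in\M_1(K)}I(\nu),
 \qquad
 I(\nu)=\iint\|x-y\|\,d\nu(x)\,d\nu(y).
\]
The functional \(M\) is nonnegative, invariant under isometries,
monotone under inclusion, and homogeneous of degree one.  Put
\(F_\nu(\theta,s)=\nu\{x:\ip x\theta\leq s\}\).  The distance between
two real numbers is the length of the set of \(s\) separating them, so
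\eqref{eq:norm} gives
\begin{equation}\label{eq:energy-distribution}
 I(\nu)=2\int_S\int_\R F_\nu(1-F_\nu)\,ds\,d\sigma .
\end{equation}

Write \(h(\theta)=h_K(\theta)=\max_{x\in K}\ip x\theta\) for the
support function, and set
\[
 m(\theta)=\frac{h(\theta)-h(-\theta)}2,
 \qquad
 r(\theta)=\frac{h(\theta)+h(-\theta)}2.
\]
Thus \(\ip\cdot\theta\) maps \(K\) onto
\([m(\theta)-r(\theta),m(\theta)+r(\theta)]\).  Define
\[
 W(K)=\int_Sr\,d\sigma,
 \qquad
 \delta(K)=W(K)-M(K).
\]
We call \(\delta(K)\) the \emph{defect} of \(K\).  It is translation
invariant.  For the Euclidean norm, the mean width formula
\(V_1(K)=\omega_{n-1}^{-1}\int_Sh(\theta)\,d\theta\) says that
\[
 W(K)=\tfrac12V_1(K).
\]

Let
\[
 \Sigma_K=\{(\theta,s)\in S\times\R:|s-m(\theta)|\leq r(\theta)\},
 \qquad
 H=L_2(\Sigma_K,\sigma\otimes ds).
\]
Elements of \(H\) are extended by zero outside \(\Sigma_K\).  For
\(x\in K\) and \(\nu\in\M_1(K)\), define elements of \(H\) by
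\[
 v_x(\theta,s)=\tfrac12\sgn(\ip x\theta-s),
 \qquad
 b_\nu=\int_Kv_x\,d\nu(x).
\]
Direct integration gives
\begin{equation}\label{eq:sphere}
 \|v_x-v_y\|_H^2=\|x-y\|,
 \qquad
 \|v_x\|_H^2=\tfrac12W(K).
\end{equation}
The closure of \(\{b_\nu:\nu\in\M_1(K)\}\) is an affine subspace of
\(H\).  Let \(c\) be its point of least norm.

The first line of the next lemma is the sphere identity of
\cite{NickolasWolf}, applied to \eqref{eq:sphere}.  The second is a
case of \cite[Theorem~3.1]{Pendyala}.  We recall the short arguments
from those papers.

\begin{lemma}\label{lem:linear-term}
For every \(\nu\in\M_1(K)\),
\begin{gather}
 I(\nu)=W(K)-2\|b_\nu\|_H^2,
 \qquad
 \delta(K)=2\|c\|_H^2,                       \label{eq:defect}\\
 \lim_{t\downarrow0}\frac{|tK|-1}t=M(K)=W(K)-\delta(K).
                                             \label{eq:linear-term}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:sphere}, \(\|x-y\|=W(K)-2\ip{v_x}{v_y}\).  Integrating in
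both variables and optimizing over \(\nu\) gives \eqref{eq:defect}.

The vectors \(u_x=v_x-c\) are orthogonal to \(c\).  Hence
\(\|u_x\|_H^2=M(K)/2\) and \(\|x-y\|=M(K)-2\ip{u_x}{u_y}\).  It follows
that
\[
 \iint e^{-t\|x-y\|}\,d\nu\,d\nu
 =e^{-tM(K)}\sum_{j\geq0}\frac{(2t)^j}{j!}
   \left\|\int u_x^{\otimes j}\,d\nu(x)\right\|^2
 \geq e^{-tM(K)},
\]
so \(|tK|\leq e^{tM(K)}\).  For fixed \(\nu\) the left side is
\(1-tI(\nu)+O(t^2)\), so \(|tK|\geq1+tI(\nu)+O(t^2)\).  These two
estimates prove \eqref{eq:linear-term}.
\end{proof}

For \(\varphi\in C^1(\R)\), \(x\in K\), and a fixed direction
\(\theta\), splitting the integral at \(s=\ip x\theta\) gives
\begin{equation}\label{eq:trapezoid}
 \varphi(\ip x\theta)
 =\frac{\varphi(m+r)+\varphi(m-r)}2
  +\int_{m-r}^{m+r}\varphi'(s)\,v_x(\theta,s)\,ds.
\end{equation}

Finally, let \(\Pol_k\) be the space of restrictions to \(S\) of
homogeneous polynomials of degree \(k\).  Since \(|\theta|^2=1\) on
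\(S\), it contains every polynomial of degree at most \(k\) and parity
\((-1)^k\).  In particular, \(\Pol_{k-2}\subseteq\Pol_k\).  We use
Helgason's range and support theorems in the following form
\cite[Chapter~I, Section~2]{Helgason}.

\begin{lemma}[Helgason]\label{lem:helgason}
Let \(n\geq2\), and let \(g\in C_c^\infty(S\times\R)\) satisfy
\[
 g(-\theta,-s)=g(\theta,s),
 \qquad
 \int_\R s^kg(\cdot,s)\,ds\in\Pol_k\quad(k\geq0).
\]
Then there is \(f\in C_c^\infty(\R^n)\) whose integral over each
hyperplane \(\{\ip x\theta=s\}\) equals \(g(\theta,s)\).  If \(g\)
vanishes on all hyperplanes that miss a compact convex set \(L\), then
\(\supp f\subseteq L\).
\end{lemma}

\section{The linear term and ellipsoids}

In this section the norm is Euclidean.  In our notation, the conjecture
of \cite{MeckesIntrinsic} reads as follows.

\begin{meckesConjecture}
Every nonempty compact convex set \(K\subset\ell_2^n\) satisfies
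\[
 \lim_{t\downarrow0}\frac{|tK|-1}t=\frac{V_1(K)}2.
\]
\end{meckesConjecture}

We begin by finding the limit.  Put
\[
 q_k=\frac{(m+r)^k+(m-r)^k}2,
 \qquad\text{so that}\qquad
 q_1=m,\quad q_2=m^2+r^2.
\]
Call \(b\in H\) \emph{admissible} if \(b(-\theta,-s)=-b(\theta,s)\)
and, for every \(k\geq1\), the function
\begin{equation}\label{eq:admissible}
 P_k(\theta)=q_k(\theta)+k\int_\R s^{k-1}b(\theta,s)\,ds
\end{equation}
agrees almost everywhere with an element of \(\Pol_k\).

\begin{theorem}[The linear term]\label{thm:formula}
For every convex body \(K\subset\ell_2^n\), \(n\geq2\),
\[
 \lim_{t\downarrow0}\frac{|tK|-1}t
 =\frac{V_1(K)}2
  -2\min\bigl\{\|b\|_H^2:b\text{ is admissible}\bigr\}.
\]
\end{theorem}

\begin{proof}
Each \(b_\nu\) is admissible.  Indeed, it is odd, and
\eqref{eq:trapezoid} with \(\varphi(s)=s^k\) gives
\(P_k(\theta)=\int\ip x\theta^k\,d\nu(x)\).  The maps \(b\mapsto P_k\)
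are affine and continuous from \(H\) to \(L_2(\sigma)\), and the spaces
\(\Pol_k\) are finite-dimensional.  The admissible functions therefore
form a nonempty closed affine subspace, and the minimum exists.  By
Lemma~\ref{lem:linear-term}, it remains to prove that
\begin{equation}\label{eq:goal}
 M(K)\geq W(K)-2\|b\|_H^2
\end{equation}
for every admissible \(b\).

Given such a function, define
\begin{equation}\label{eq:F}
 F(\theta,s)=
 \begin{cases}
  0,&s<-h(-\theta),\\
  \frac12-b(\theta,s),&-h(-\theta)\leq s\leq h(\theta),\\
  1,&s>h(\theta).
 \end{cases}
\end{equation}
Then \(F(-\theta,-s)=1-F(\theta,s)\).  For almost every \(\theta\), the
distribution \(\partial_sF(\theta,\cdot)\) has compact support and acts
by
\[
 \varphi\longmapsto
 \frac{\varphi(m+r)+\varphi(m-r)}2+\int\varphi'(s)b(\theta,s)\,ds.
\]
Its moments are thus \(P_0=1\) and \(P_k(\theta)\), \(k\geq1\).

We smooth \(F\) in both variables.  For \(0<\eta<1\), let \(\psi\) be a
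smooth even probability density supported in \([-\eta,\eta]\).  Let
\(\chi\) be a smooth probability density on \(SO(n)\) supported within
operator distance \(\eta\) of the identity.  Set
\[
 F_\eta(\theta,s)
 =\int_{SO(n)}\int_\R\chi(R)\psi(u)F(R\theta,s-u)\,du\,dR,
 \qquad
 g_\eta=\partial_sF_\eta.
\]
The group \(SO(n)\times\R\) acts transitively on \(S\times\R\), so
\(F_\eta\) is smooth.  Also \(F_\eta\to F\) locally in \(L_2\) as
\(\eta\downarrow0\).  Since \(h\) is Lipschitz, there is a constant
\(C=C(K)\) such that
\[
 F_\eta=1\quad\text{for }s>h(\theta)+C\eta,
 \qquad
 F_\eta=0\quad\text{for }s<-h(-\theta)-C\eta.
\]
Hence \(g_\eta\) vanishes on the hyperplanes missing \(K+C\eta B\).
Because \(\psi\) is even, \(g_\eta(-\theta,-s)=g_\eta(\theta,s)\), and
\[
 \int s^kg_\eta(\theta,s)\,ds
 =\sum_{\substack{0\leq j\leq k\\ j\text{ even}}}\binom kj
  \left(\int u^j\psi(u)\,du\right)
  \int\chi(R)P_{k-j}(R\theta)\,dR.
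\]
The right side belongs to \(\Pol_k\), and equals \(1\) when \(k=0\).

Lemma~\ref{lem:helgason} now supplies a smooth function \(f\),
supported in \(K+C\eta B\), whose hyperplane integrals are \(g_\eta\).
The signed measure \(\nu_\eta=f\,dx\) has mass one and satisfies
\(F_{\nu_\eta}=F_\eta\).  By \eqref{eq:energy-distribution},
\[
 \lim_{\eta\downarrow0}I(\nu_\eta)
 =2\iint_{\Sigma_K}\left(\tfrac14-b^2\right)ds\,d\sigma
 =W(K)-2\|b\|_H^2.
\]
Choose a ball \(x_0+\rho B\subseteq K\) with \(\rho>0\).  Convexity
gives
\[
 K+C\eta B\subseteq x_0+(1+C\eta/\rho)(K-x_0),
\]
and so \(I(\nu_\eta)\leq(1+C\eta/\rho)M(K)\).  Letting
\(\eta\downarrow0\) proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}[A characterization of ellipsoids]
\label{thm:ellipsoids}
Every nonempty compact convex set \(K\subset\ell_2^n\) satisfies
\[
 \lim_{t\downarrow0}\frac{|tK|-1}t\leq\frac{V_1(K)}2,
\]
with equality if and only if \(K\) is an ellipsoid.  Consequently,
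Meckes's conjecture is false in every dimension \(n\geq2\).
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:linear-term}.  Neither side
depends on the ambient Euclidean space, so we may pass to the affine
hull of \(K\).  For a point both sides vanish.  For a segment, the
measure with mass \(1/2\) at each endpoint has energy \(V_1(K)/2\).  We
may therefore assume that \(K\) is a convex body and \(n\geq2\).

By Theorem~\ref{thm:formula}, equality holds exactly when \(b=0\) is
admissible.  Since each \(q_k\) is continuous, this means that
\begin{equation}\label{eq:all-moments}
 q_k\in\Pol_k\qquad(k\geq1).
\end{equation}
If \(K\) is an ellipsoid, center it at the origin.  Then \(m=0\) and
\(r^2\in\Pol_2\).  Thus \(q_k=0\) for odd \(k\) and \(q_k=(r^2)^{k/2}\)
for even \(k\), and \eqref{eq:all-moments} holds.

Conversely, assume \eqref{eq:all-moments}.  The cases \(k=1,2\) give a
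vector \(a\) and a symmetric matrix \(A\) such that
\[
 m(\theta)=\ip a\theta,
 \qquad
 r(\theta)^2=q_2(\theta)-m(\theta)^2=\ip{A\theta}\theta .
\]
The matrix \(A\) is positive definite because \(r>0\).  Hence
\[
 h(\theta)=\ip a\theta+\sqrt{\ip{A\theta}\theta},
\]
which is the support function of \(a+A^{1/2}B\).
\end{proof}

The conjecture cannot be repaired by changing its right side to another
valuation.

\begin{corollary}[Failure of small-scale inclusion--exclusion]
\label{cor:valuation}
For every \(n\geq2\) there are nonempty compact convex sets
\(K,L\subset\ell_2^n\), with convex union, such that
\[
 \lim_{t\downarrow0}
 \frac{|t(K\cup L)|+|t(K\cap L)|-|tK|-|tL|}t\neq0.
\]
\end{corollary}

\begin{proof}
Otherwise, by \eqref{eq:linear-term}, \(M\) is a valuation on compact
convex sets.  Hadwiger proved that a monotone valuation invariant under
rigid motions is a linear combination of intrinsic volumes
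\cite[Section~6.1.10]{Hadwiger}.  Homogeneity would make \(M\) a
multiple of \(V_1\), and its value on a segment would force
\(M=V_1/2\).  This contradicts Theorem~\ref{thm:ellipsoids}.
\end{proof}

\section{Stability}

Only two moments were needed to recognize an ellipsoid.  The same two
moments give a computable lower bound for the defect.

\begin{theorem}[An explicit bound for the defect]\label{thm:gap}
For every hypermetric norm and every convex body \(K\),
\begin{equation}\label{eq:gap}
 \delta(K)\geq
 \inf_{\substack{P_1\in\Pol_1\\ P_2\in\Pol_2}}
 \int_S\left[
  \frac{(P_1-m)^2}r
  +\frac{3\,(P_2-2mP_1+m^2-r^2)^2}{4r^3}
 \right]d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
Let \(\nu\in\M_1(K)\), and put
\(P_k(\theta)=\int\ip x\theta^k\,d\nu(x)\).  For fixed \(\theta\),
apply \eqref{eq:trapezoid} to \(\varphi(s)=s\) and to
\(\varphi(s)=(s-m)^2\), and integrate against \(\nu\).  This gives
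\[
 \int b_\nu\,ds=P_1-m,
 \qquad
 \int2(s-m)b_\nu\,ds=P_2-2mP_1+m^2-r^2.
\]
The functions \(1\) and \(2(s-m)\) are orthogonal on \([m-r,m+r]\),
with squared norms \(2r\) and \(8r^3/3\).  By Bessel's inequality,
\(2\int b_\nu^2\,ds\) is at least the integrand in \eqref{eq:gap}.
Integrate over \(\theta\) and use \eqref{eq:defect}.
\end{proof}

For the rest of this section the norm is again Euclidean, \(n\geq2\),
and \(\|\cdot\|_2\) denotes the norm of \(L_2(\sigma)\).

\begin{corollary}[The triangle and the square]\label{cor:examples}
Let \(T\) be an equilateral triangle and \(Q\) a square, both filled
and of side length one.  Then
\begin{align*}
 \lim_{t\downarrow0}\frac{|tT|-1}t
   &\leq1-\frac{\log3}4<0.726,
   &\frac{V_1(T)}2&=\frac34,\\
 \lim_{t\downarrow0}\frac{|tQ|-1}t
   &<0.968,
   &\frac{V_1(Q)}2&=1.
\end{align*}
\end{corollary}

\begin{proof}
In the plane, \(\sigma\) is one quarter of arc length.  Center both
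bodies at the origin.  The integral in \eqref{eq:gap} is convex in
\((P_1,P_2)\) and invariant under the rotations preserving the body.
By averaging, we may take \(P_1=0\) and \(P_2\) constant.

For the triangle, the circle of directions splits into six arcs.  On
each of them, in an angular coordinate \(|u|\leq\pi/6\),
\[
 r=\frac{\cos u}2,
 \qquad
 m=\pm\frac{\sin u}{2\sqrt3}.
\]
Keeping only the first term of \eqref{eq:gap}, we find
\[
 \delta(T)\geq\frac64\int_{-\pi/6}^{\pi/6}\frac{\sin^2u}{6\cos u}\,du
 =\frac{\log3-1}4.
\]

For \(2Q=[-1,1]^2\) we have \(m=0\), and \(r=\sqrt2\cos u\) on each of
four arcs \(|u|\leq\pi/4\).  With \(\lambda=\log(1+\sqrt2)\),
\[
 \int r\,d\sigma=2,
 \qquad
 \int r^{-1}\,d\sigma=\sqrt2\,\lambda,
 \qquad
 \int r^{-3}\,d\sigma=\frac{\sqrt2+\lambda}{2\sqrt2}.
\]
Minimizing over the constant \(P_2\) gives
\[
 2\delta(Q)=\delta(2Q)
 \geq\frac34\left(2-\frac{4\sqrt2\,\lambda^2}{\sqrt2+\lambda}\right)
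 >0.064.
\]
Both claims now follow from \eqref{eq:linear-term}.
\end{proof}

\begin{theorem}[Stability of ellipsoids]\label{thm:stability}
For \(0<\rho\leq R\) there is a constant \(C=C(n,\rho,R)\) with the
following property.  If \(K\) is a convex body and
\(\rho B\subseteq K\subseteq RB\), then some ellipsoid \(E\) satisfies
\[
 \|h_K-h_E\|_2^2\leq C\,\delta(K).
\]
\end{theorem}

\begin{proof}
All constants in this proof depend only on \(n,\rho,R\).  Write
\(\delta=\delta(K)\), and note that \(\delta\leq W(K)\leq C\).  By
Theorem~\ref{thm:formula}, there is an admissible \(b\) with
\(2\|b\|_H^2=\delta\).  Since \(|s|\leq R\) on \(\Sigma_K\), the
Cauchy--Schwarz inequality in \eqref{eq:admissible} gives
\[
 \|P_1-m\|_2+\|P_2-m^2-r^2\|_2\leq C\sqrt\delta .
\]
In particular, the coefficients of \(P_1\) and \(P_2\) are bounded.
The quadratic form \(A=P_2-P_1^2\) therefore satisfies
\[
 \|A-r^2\|_2\leq C\sqrt\delta,
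\]
and \(A-r^2\) has a bounded Lipschitz constant on \(S\).  A function
with bounded Lipschitz constant and small \(L_2\)-norm is uniformly
small.  Hence there is \(\delta_0>0\) such that \(|A-r^2|<\rho^2\)
everywhere whenever \(\delta\leq\delta_0\).

In that case \(A\) is positive definite, because \(r\geq\rho\).  Thus
\(P_1+\sqrt A\) is the support function of an ellipsoid \(E\), and
\[
 |h_K-h_E|\leq|m-P_1|+\rho^{-1}|r^2-A|.
\]
This gives the required estimate.  If \(\delta>\delta_0\), take
\(E=RB\) and enlarge \(C\).
\end{proof}

Near the ball, all the moment conditions can be taken into account.

\begin{theorem}[Second variation at the ball]\label{thm:second}
Let \(f=\sum_{\ell=0}^df_\ell\), where \(f_\ell\) is a spherical
harmonic of degree \(\ell\).  For small \(\varepsilon>0\), let
\(K_\varepsilon\) be the convex body with support function
\(1+\varepsilon f\).  Then
\[
 \delta(K_\varepsilon)
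 =\frac{\varepsilon^2}2
  \sum_{\ell\geq3}(\ell-1)(\ell-2)\|f_\ell\|_2^2+o(\varepsilon^2).
\]
Consequently, the exponent \(2\) in Theorem~\ref{thm:stability} cannot
be lowered.
\end{theorem}

\begin{proof}
We first bound the defect of an arbitrary convex body \(K\) from both
sides.  Fix \(\rho>0\).  Let \(L_j\) be the Legendre polynomial of
degree \(j\), normalized by \(L_j(1)=1\).  For \(k\geq1\), put
\[
 e_k(s)=L_{k-1}(s/\rho),
 \qquad
 p_k(s)=\int_0^se_k(u)\,du,
\]
and
\[
 T_k=\frac{p_k(m+r)+p_k(m-r)}2.
\]
The functions \(e_k\) are orthogonal on \([-\rho,\rho]\), with squared
norms \(2\rho/(2k-1)\).  The polynomial \(p_k\) has exact degree \(k\)
and parity \((-1)^k\).  Since \(\Pol_{k-2}\subseteq\Pol_k\), a
triangular change of basis in \eqref{eq:admissible} shows that an odd
function \(b\in H\) is admissible if and only if
\begin{equation}\label{eq:legendre-admissible}
 T_k+\int e_k(s)b(\cdot,s)\,ds\in\Pol_k\qquad(k\geq1).
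\end{equation}
Let \(T_k^\perp\) be the component of \(T_k\) orthogonal to \(\Pol_k\)
in \(L_2(\sigma)\), and set
\[
 D_\rho(K)=\sum_{k\geq1}\frac{2k-1}\rho\|T_k^\perp\|_2^2
 \in[0,\infty].
\]
We claim that
\begin{equation}\label{eq:sandwich}
 \begin{aligned}
 \delta(K)&\geq D_\rho(K)&&\text{if }K\subseteq\rho B,\\
 \delta(K)&\leq D_\rho(K)&&\text{if }\rho B\subseteq K.
 \end{aligned}
\end{equation}
In the first case every admissible \(b\) vanishes for \(|s|>\rho\).
Bessel's inequality in \(s\) and \eqref{eq:legendre-admissible} then
give \(2\|b\|_H^2\geq D_\rho(K)\).  In the second case
\(S\times[-\rho,\rho]\subseteq\Sigma_K\), and we may assume that
\(D_\rho(K)<\infty\).  The orthogonal series
\[
 b(\theta,s)
 =-\mathbf1_{[-\rho,\rho]}(s)
   \sum_{k\geq1}\frac{2k-1}{2\rho}T_k^\perp(\theta)e_k(s)
\]
then converges in \(H\), with \(2\|b\|_H^2=D_\rho(K)\).  Its sum is
odd, because \(T_k^\perp\) has parity \((-1)^k\) and \(e_k\) has parity
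\((-1)^{k-1}\).  It also satisfies \eqref{eq:legendre-admissible}.  In
both cases Theorem~\ref{thm:formula} yields \eqref{eq:sandwich}.

Now take \(K=K_\varepsilon\), keep \(\rho\) fixed, and assume without
loss of generality that \(d\geq1\).  The parity of \(p_k\) gives
\begin{equation}\label{eq:T-expansion}
 T_k(\theta)
 =\sum_{j=0}^k\varepsilon^j\,\frac{p_k^{(j)}(1)}{j!}\,
   \frac{f(\theta)^j+(-1)^kf(-\theta)^j}2 .
\end{equation}
The space \(\Pol_k\) is the sum of the spaces of spherical harmonics of
degrees \(k,k-2,\ldots\).  Hence, for each fixed \(k\),
\begin{equation}\label{eq:T-first-order}
 T_k^\perp
 =\varepsilon L_{k-1}(1/\rho)
  \sum_{\substack{\ell>k\\ \ell\equiv k\ (2)}}f_\ell
  +O(\varepsilon^2).
\end{equation}

We also need an estimate that is uniform in \(k\).  The \(j\)th term of
\eqref{eq:T-expansion} is a polynomial of degree at most \(jd\) and
parity \((-1)^k\), so it lies in \(\Pol_k\) when \(j\leq k/d\).
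Laplace's integral formula gives \(|L_j(z)|\leq(2|z|+1)^j\) for complex
\(z\).  Cauchy's estimate on the circle \(|z-1|=1\) then gives
\(|p_k^{(j)}(1)|/j!\leq A^k\) with \(A=2+4/\rho\).  Therefore, if
\(\varepsilon\|f\|_\infty\leq1/2\),
\[
 \|T_k^\perp\|_2
 \leq2\,\sigma(S)^{1/2}A^k
     \bigl(\varepsilon\|f\|_\infty\bigr)^{k/d}.
\]
The terms with \(k\geq2d\) thus contribute \(O(\varepsilon^4)\) to
\(D_\rho(K_\varepsilon)\).  Applying \eqref{eq:T-first-order} to the
finitely many remaining terms, we obtain
\begin{equation}\label{eq:D-limit}
 \lim_{\varepsilon\downarrow0}
 \frac{D_\rho(K_\varepsilon)}{\varepsilon^2}
 =\sum_{\ell\geq3}\|f_\ell\|_2^2
  \sum_{\substack{1\leq k<\ell\\ k\equiv\ell\ (2)}}
  \frac{2k-1}\rho L_{k-1}(1/\rho)^2.
\end{equation}

By \eqref{eq:sandwich}, the right side of \eqref{eq:D-limit} is at most
\(\liminf\delta(K_\varepsilon)/\varepsilon^2\) for every \(\rho>1\),
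and at least \(\limsup\delta(K_\varepsilon)/\varepsilon^2\) for every
\(\rho<1\).  Let \(\rho\to1\).  The asserted expansion follows from
\[
 \sum_{\substack{1\leq k<\ell\\ k\equiv\ell\ (2)}}(2k-1)
 =\frac{(\ell-1)(\ell-2)}2.
\]

Finally, take \(f=f_3\neq0\).  The odd part of the support function of
an ellipsoid is linear, so
\(\|h_{K_\varepsilon}-h_E\|_2\geq\varepsilon\|f\|_2\) for every
ellipsoid \(E\).  Since \(\delta(K_\varepsilon)=O(\varepsilon^2)\), no
exponent smaller than \(2\) is possible in
Theorem~\ref{thm:stability}.
\end{proof}

\section{Normed spaces}

For a hypermetric norm, Meckes bounded magnitude by a sum of
Holmes--Thompson intrinsic volumes \cite{MeckesHolmesThompson}.  The
linear term of that bound is \(tW(K)\).  By \eqref{eq:linear-term}, the
analogue of his conjecture in this setting is the assertion
\(\delta(K)=0\).  When the generating measure has finite support, the
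defect can be computed by linear algebra.

\begin{theorem}[Polyhedral norms]\label{thm:polyhedral}
Let \(\|x\|=\sum_{i=1}^N|\lambda_i(x)|\) be a norm on \(\R^n\), where
\(n\geq2\) and the \(\lambda_i\) are nonzero, pairwise nonproportional
linear functionals.  Let \(K\) be a convex body, and write
\(\lambda_i(K)=[a_i^-,a_i^+]\).  Then
\[
 \delta(K)=\max
 \frac{\Bigl(\sum_i\bigl(\varphi_i(a_i^-)+\varphi_i(a_i^+)\bigr)\Bigr)^2}
      {2\sum_i\int_{a_i^-}^{a_i^+}\varphi_i'(s)^2\,ds}.
\]
The maximum is over all polynomials \(\varphi_1,\ldots,\varphi_N\) of
degree at most \(N-2\), not all constant, such that
\(\sum_i\varphi_i\circ\lambda_i=0\) on \(\R^n\).  It is understood to
be zero if there are no such polynomials.
\end{theorem}

\begin{proof}
Here \(W(K)=\frac12\sum_i(a_i^+-a_i^-)\).  We may take
\[
 H=\bigoplus_{i=1}^NL_2[a_i^-,a_i^+],
 \qquad
 v_x=\bigl(\tfrac12\sgn(\lambda_i(x)-s)\bigr)_{i=1}^N,
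\]
since these vectors satisfy \eqref{eq:sphere}, which is all that the
proof of Lemma~\ref{lem:linear-term} uses.

Let \(G\) be the space of those \(g\in H\) for which \(\ip g{v_x}\) is
constant on \(K\).  That constant equals \(\ip gc\), and \(c\) itself
belongs to \(G\).  Hence \(c=0\) if \(G=0\), and otherwise
\begin{equation}\label{eq:dual}
 \delta(K)=2\|c\|_H^2
 =2\max_{0\neq g\in G}\frac{\ip gc^2}{\|g\|_H^2}.
\end{equation}
If \(\varphi_i\) is a primitive of \(g_i\), then, as in
\eqref{eq:trapezoid},
\[
 \ip g{v_x}
 =\sum_i\varphi_i(\lambda_i(x))
  -\frac12\sum_i\bigl(\varphi_i(a_i^-)+\varphi_i(a_i^+)\bigr).
\]
Thus \(g\in G\) exactly when the primitives can be chosen so that
\(\sum_i\varphi_i\circ\lambda_i=0\) on \(K\).  With this choice,
\eqref{eq:dual} becomes the stated quotient.

It remains to see that such \(\varphi_i\) are polynomials.  Fix \(i\).
For each \(j\neq i\), choose \(u_j\in\R^n\) with \(\lambda_j(u_j)=0\)
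and \(\lambda_i(u_j)=1\).  Apply \(\prod_{j\neq i}\partial_{u_j}\) to
the relation, in the sense of distributions on the interior of \(K\).
Only the \(i\)th term survives, so \(\varphi_i^{(N-1)}=0\) on
\((a_i^-,a_i^+)\).  Hence \(\varphi_i\) is a polynomial of degree at
most \(N-2\), and the relation extends from \(K\) to \(\R^n\).
\end{proof}

For example, take \(n=2\), \(N=3\), and
\(\lambda_1+\lambda_2+\lambda_3=0\).  Up to scaling and additive
constants, the only choice is \(\varphi_i(s)=s\).  For this hexagonal
norm we obtain
\[
 \lim_{t\downarrow0}\frac{|tK|-1}t
 =\frac12\sum_i(a_i^+-a_i^-)
  -\frac{\bigl(\sum_i(a_i^++a_i^-)\bigr)^2}{2\sum_i(a_i^+-a_i^-)}.
\]
For the triangle \(\{x:\lambda_i(x)\geq-1/3\text{ for all }i\}\), this
equals \(4/3\).  That triangle is isometric to the standard two-simplex
in \(\ell_1^3\), whose maximal energy was found to be \(4/3\) in
\cite[proof of Theorem~5.2]{Pendyala}.

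\begin{theorem}[Equality in hypermetric norms]\label{thm:norms}
Fix a hypermetric norm on \(\R^n\), \(n\geq2\), with generating measure
\(\sigma\).
\begin{enumerate}
\item Every ellipsoid with nonempty interior has defect zero.
\item If \(\supp\sigma=S\), then no other convex body has defect zero.
\item Every convex body has defect zero if and only if the space is
linearly isometric to \(\ell_1^n\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(K\) be an ellipsoid with nonempty interior.  Then \(h\) is smooth
and \eqref{eq:all-moments} holds.  Repeat the construction in the proof
of Theorem~\ref{thm:formula} with \(b=0\), but smooth the function
\eqref{eq:F} only in \(s\).  This gives the smooth function
\[
 g_\eta(\theta,s)
 =\tfrac12\psi\bigl(s-h(\theta)\bigr)
  +\tfrac12\psi\bigl(s+h(-\theta)\bigr),
\]
to which Lemma~\ref{lem:helgason} applies as before.  The resulting
measures \(\nu_\eta\in\M_1(K+\eta B)\) do not depend on the norm.  In
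every direction, \(F_\eta(\theta,\cdot)\) takes values in \([0,1]\) and
differs from \(F(\theta,\cdot)\) on a set of length at most \(4\eta\).
Hence \eqref{eq:energy-distribution} gives \(I(\nu_\eta)\to W(K)\) for
every \(\sigma\).  The same homothety argument yields \(M(K)\geq W(K)\),
which proves (1).

Next suppose that \(K\) is a convex body with \(\delta(K)=0\).  The
function \(r\) is bounded above and bounded away from zero.  By
Theorem~\ref{thm:gap}, the functions \(m\) and \(m^2+r^2\) are limits
in \(L_2(\sigma)\) of elements of \(\Pol_1\) and \(\Pol_2\),
respectively.  Finite-dimensional subspaces are closed, and all these
functions are continuous.  Thus there are \(P_1\in\Pol_1\) and
\(P_2\in\Pol_2\) with
\begin{equation}\label{eq:on-support}
 m=P_1,\qquad m^2+r^2=P_2\qquad\text{on }\supp\sigma .
\end{equation}
If \(\supp\sigma=S\), the last paragraph of the proof of
Theorem~\ref{thm:ellipsoids} shows that \(K\) is an ellipsoid.  This
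proves (2).

If the space is linearly isometric to \(\ell_1^n\), then
Theorem~\ref{thm:polyhedral} applies with \(N=n\) independent
functionals.  A relation \(\sum_i\varphi_i\circ\lambda_i=0\) then
forces every \(\varphi_i\) to be constant, so all convex bodies have
defect zero.

For any other space, \(\supp\sigma\) spans \(\R^n\) and contains more
than \(n\) antipodal pairs.  Choose a minimal linearly dependent family
\(\theta_0,\ldots,\theta_k\) of pairwise nonproportional vectors in
\(\supp\sigma\).  Then \(k\geq2\).  Since \(\sigma\) is even, we may
change signs so that
\[
 \sum_{i=0}^k\gamma_i\theta_i=0,
 \qquad
 \gamma_i>0.
\]
Let \(V\) be the span of these vectors.  The coordinates
\(y_i=\gamma_i\ip x{\theta_i}\) identify \(V\) with the hyperplane
\(\sum_iy_i=0\) in \(\R^{k+1}\).  Consider the convex body
\[
 K=\{x\in V:y_i\geq-1\text{ for all }i\}+(B\cap V^\perp).
\]
On \(K\), each \(y_i\) ranges over \([-1,k]\).  Therefore
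\[
 \sum_{i=0}^k\gamma_im(\theta_i)=\frac{(k+1)(k-1)}2>0,
\]
whereas \(\sum_i\gamma_iP_1(\theta_i)=0\) for every \(P_1\in\Pol_1\).
Thus \eqref{eq:on-support} fails and \(\delta(K)>0\), which completes
the proof of (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander}
R. Alexander, \emph{Generalized sums of distances},
Pacific J. Math. \textbf{56} (1975), 297--304.

\bibitem{AlexanderStolarsky}
R. Alexander and K. B. Stolarsky, \emph{Extremal problems of distance
geometry related to energy integrals},
Trans. Amer. Math. Soc. \textbf{193} (1974), 1--31.

\bibitem{BarceloCarbery}
J. A. Barcel\'o and A. Carbery, \emph{On the magnitudes of compact sets
in Euclidean spaces}, Amer. J. Math. \textbf{140} (2018), 449--494.

\bibitem{Boman}
J. Boman, \emph{A hypersurface containing the support of a Radon
transform must be an ellipsoid. I: The symmetric case},
J. Geom. Anal. \textbf{31} (2021), 2726--2741.

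\bibitem{CarandoGalicerPinasco}
D. Carando, D. Galicer, and D. Pinasco, \emph{Energy integrals and
metric embedding theory},
Int. Math. Res. Not. IMRN (2015), no.~16, 7417--7435.

\bibitem{GimperleinGoffeng}
H. Gimperlein and M. Goffeng, \emph{On the magnitude function of
domains in Euclidean space},
Amer. J. Math. \textbf{143} (2021), 939--967.

\bibitem{Hadwiger}
H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{Helgason}
S. Helgason, \emph{The Radon Transform}, second ed.,
Progress in Mathematics, vol.~5, Birkh\"auser, Boston, 1999.

\bibitem{HinrichsNickolasWolf}
A. Hinrichs, P. Nickolas, and R. Wolf, \emph{A note on the metric
geometry of the unit ball}, Math. Z. \textbf{268} (2011), 887--896.

\bibitem{Leinster}
T. Leinster, \emph{The magnitude of metric spaces},
Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{LeinsterMeckes}
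T. Leinster and M. W. Meckes, \emph{The magnitude of a metric space:
from category theory to geometric measure theory}, in Measure Theory in
Non-Smooth Spaces, De Gruyter Open, Warsaw, 2017, pp.~156--193.

\bibitem{LeinsterWillerton}
T. Leinster and S. Willerton, \emph{On the asymptotic magnitude of
subsets of Euclidean space},
Geom. Dedicata \textbf{164} (2013), 287--310.

\bibitem{MeckesPositive}
M. W. Meckes, \emph{Positive definite metric spaces},
Positivity \textbf{17} (2013), 733--757.

\bibitem{MeckesIntrinsic}
M. W. Meckes, \emph{On the magnitude and intrinsic volumes of a convex
body in Euclidean space}, Mathematika \textbf{66} (2020), 343--355.

\bibitem{MeckesHolmesThompson}
M. W. Meckes, \emph{Magnitude and Holmes--Thompson intrinsic volumes of
convex bodies}, Canad. Math. Bull. \textbf{66} (2023), 854--867.

\bibitem{NickolasWolf}
P. Nickolas and R. Wolf, \emph{Distance geometry in quasihypermetric
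spaces. III}, Math. Nachr. \textbf{284} (2011), 747--760.

\bibitem{Pendyala}
V. S. Pendyala, \emph{Thirteen results in magnitude theory},
arXiv:2610.13958, 2026.

\bibitem{RoffWillerton}
E. Roff and S. Willerton, \emph{The microscopic weighting on a metric
space}, arXiv:2607.05349, 2026.

\bibitem{Schneider}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
second ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Willerton}
S. Willerton, \emph{The magnitude of odd balls via Hankel determinants
of reverse Bessel polynomials}, Discrete Anal. (2020), Paper No.~5.

\end{thebibliography}

\end{document}
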